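\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\AA{{\mathbb A}}
\def\shO{{\mathcal O}}
\DeclareMathOperator{\divis}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\WDiv}{WDiv}

\begin{document}

\title[Quotient presentations by localization]{Quotient presentations of toric prevarieties by localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A'Campo-Neuen, Hausen and Schr\"oer classified the quotient presentations of a toric prevariety of affine intersection by triangles, that is, by lattices supplying enough effective invariant Weil divisors. We derive this theorem, in full generality and over any field, from one localization formula for monomial algebras. Beyond three textbook facts, no convex geometry is needed. The fan criterion on which the original proof rests becomes a corollary.
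\end{abstract}

\maketitle

\section*{Introduction}

Homogeneous coordinates on $\PP^n$ obey a simple rule: to remove a coordinate hyperplane, invert the corresponding variable. Cox \cite{Cox} carried this over to toric varieties, using one variable for each invariant prime divisor, and Kajiwara \cite{Kaj} gave a variant built on Cartier divisors. A'Campo-Neuen, Hausen and Schr\"oer \cite{AHS} subsumed both constructions under the notion of a \emph{quotient presentation} $q\colon\hat X\to X$. Their main theorem classifies quotient presentations by \emph{triangles}. Loosely put, a triangle is an enlargement of the character lattice of $X$ whose elements have Weil divisors attached to them, enough to cut out every invariant affine open subset.

The proof in \cite{AHS} passes through convex geometry. It dualizes the triangle, builds a cone, exhibits certain faces and matches their rays with those of $X$. It then applies a separately proved characterization of quotient presentations by fans over each affine piece, and glues. The later accounts known to us, by Berchtold \cite{Ber} and B\"ohm \cite{Boe}, quote the theorem from there.

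The purpose of this note is to show that the rule above suffices. We attach to each invariant open subset $V\subset X$ a monomial algebra $R(V)$, and observe that removing a divisor from $V$ inverts a monomial in $R(V)$. This one formula makes $\hat X$ quasiaffine, glues the morphism $q$, shows that $q$ is affine, and finds all invariant divisors of $\hat X$. Dual lattices, faces, rays and the fan criterion drop out. The same algebras show that the two directions of the correspondence are mutually inverse, a point left implicit in \cite{AHS}.

The ingredients have a history. For the lattice of all invariant Weil divisors, localizing and gluing is the method of Cox \cite[Lemmas 2.2 and 2.3]{Cox}. For affine $V$, the algebras $R(V)$ occur in \cite{AHS} as semigroup algebras of dual cones. Berchtold \cite[Section 1]{Ber} describes $\hat X$ as an open subset of $\Spec R(X)$ in the separated nondegenerate case. Related sheaves of divisorial algebras underlie the theory of Cox rings, developed in \cite{ADHL} over algebraically closed fields of characteristic zero. Our contribution is the reduction of the whole classification to the localization formula.

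There are three sections. Section~1 recalls quotient presentations and proves two elementary lemmas. Section~2 contains the formula and the proof of the theorem. In Section~3, which the proof does not use, we recover the good quotient property and the fan criterion.

%===========================================================
\section{Charts and quotient presentations}

We fix an arbitrary field $k$. A \emph{toric prevariety} is a normal integral $k$-scheme $X$ of finite type with an open torus $T=\Spec k[M]$ whose translation action extends to $X$. If $X$ is separated, it is a \emph{toric variety}. A \emph{toric morphism} restricts to a homomorphism of tori and is equivariant with respect to it. By a \emph{chart} we mean a nonempty invariant affine open subset. We write $\chi^m$ for the character of $m\in M$, and $X_f$ for the locus where a regular function $f$ does not vanish.

We use the following textbook facts; see \cite[Chapter I]{KKMS}, \cite{CLS} and \cite{Sum}.

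\begin{enumerate}
\item[(T1)] The charts cover $X$. The set $X\setminus T$ is the union of the invariant prime divisors $D_1,\ldots,D_r$. Each $D_i$ has a dense orbit $O_i$, the set $U_i=T\cup O_i$ is a chart, and $D_i|_{U_i}$ is the divisor of a character.
\item[(T2)] The regular functions on $X$ that vanish on a given invariant closed subset, possibly empty, are spanned by characters. By normality, a character is regular if and only if its divisor is effective.
\item[(T3)] If a submonoid $P$ of a lattice is defined by finitely many integral linear inequalities $\ell(m)\geq 0$, then $k[P]$ is finitely generated and normal.
\end{enumerate}

Separatedness plays no role in (T2) and (T3), and (T1) reduces to the separated case, compare \cite{AH}. Indeed, let $V\subset X$ be any nonempty affine open subset. As $T$ is geometrically irreducible, any two geometric points of $T\cdot V$ lie in a common translate of $V$. So $T\cdot V$ is separated.

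Let $\WDiv^T(X)$ be the free abelian group on the $D_i$. Its elements are Cartier on the open subset $X_1=T\cup O_1\cup\ldots\cup O_r$. Given a surjective toric morphism $q\colon\hat X\to X$, we may therefore pull them back to $q^{-1}(X_1)$ and take closures in $\hat X$. This defines the \emph{strict transform}
$$
q^\sharp\colon\WDiv^T(X)\longrightarrow\WDiv^{\hat T}(\hat X).
$$

\begin{definition}[\cite{AHS}]
A toric morphism $q\colon\hat X\to X$ is a \emph{quotient presentation} if it is surjective and affine, $\hat X$ is a quasiaffine toric variety, and $q^\sharp$ is bijective.
\end{definition}

Let us spell out what the last condition means for prime divisors.

\begin{lemma}\label{primes}
For a quotient presentation $q$, the divisors $\hat D_i=q^\sharp(D_i)$ are exactly the invariant prime divisors of $\hat X$. We have $q(\hat D_i)\subset D_i$, and an invariant open subset $V\subset X$ meets $D_i$ if and only if $q^{-1}(V)$ meets $\hat D_i$.
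\end{lemma}

\begin{proof}
Each $\hat D_i$ is effective, and its generic points map into $O_i$. So no two of the $\hat D_i$ share a component. Since they form a basis of $\WDiv^{\hat T}(\hat X)$, they must be the prime divisors. For the last assertion, note that $V$ either contains $O_i$ or misses $D_i$.
\end{proof}

The next fact is well known. We include a proof that avoids cones.

\begin{lemma}\label{principal}
Every chart $U$ of a quasiaffine toric variety $Y$ is of the form $Y_{\chi^u}$ for a character $\chi^u$ regular on $Y$.
\end{lemma}

\begin{proof}
As $Y$ is quasiaffine, $Y\setminus U$ is cut out by global functions, hence by characters $\chi^{u_j}$ according to (T2). As $U$ is affine, there is an equation $1=\sum f_j\chi^{u_j}$ with $f_j$ regular on $U$. For some $j$, the monomial $\chi^{-u_j}$ must occur in $f_j$. By (T2) it is regular on $U$, so $U=Y_{\chi^{u_j}}$.
\end{proof}

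%===========================================================
\section{Triangles and localization}

In this section we prove the classification. Fix a toric prevariety $X$. A quotient presentation $q\colon\hat X\to X$, with torus $\hat T=\Spec k[\hat M]$, has the \emph{associated sequence}
$$
M\stackrel{q^*}{\longrightarrow}\hat M\stackrel{\phi}{\longrightarrow}\WDiv^T(X),
\qquad \phi(m)=(q^\sharp)^{-1}(\divis\chi^m).
$$

\begin{definition}[\cite{AHS}]\label{triangle}
A \emph{triangle} consists of an inclusion of lattices $M\subset\hat M$ and a homomorphism $\phi\colon\hat M\to\WDiv^T(X)$ with two properties:
\begin{enumerate}
\item[(a)] $\phi(m)=\divis\chi^m$ for all $m\in M$.
\item[(b)] For every chart $U\subset X$, there is a $u\in\hat M$ such that $\phi(u)$ is effective and has support $X\setminus U$.
\end{enumerate}
\end{definition}

Isomorphisms of triangles are lattice isomorphisms compatible with both maps. Isomorphisms of quotient presentations are toric isomorphisms over $X$.

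Given a triangle, write $\phi(m)=\sum\phi_i(m)D_i$. To each nonempty invariant open subset $V\subset X$ we attach the algebra
$$
R(V)=k\bigl[\,\chi^m \;;\; m\in\hat M,\ \phi_i(m)\geq0\text{ whenever $D_i$ meets $V$}\,\bigr]\subset k[\hat M].
$$
By (a) and (T2), we have $R(V)\cap k[M]=\Gamma(V,\shO_X)$. The localization formula reads as follows.

\begin{lemma}\label{localization}
Let $V'\subset V$ be nonempty invariant open subsets of $X$, and let $u\in\hat M$. If $\phi(u)|_V$ is effective with support $V\setminus V'$, then
$$
R(V')=R(V)[\chi^{-u}].
$$
\end{lemma}

\begin{proof}
Among the $D_i$ meeting $V$, those that meet $V'$ have $\phi_i(u)=0$, and the others have $\phi_i(u)>0$. Hence $\chi^m\in R(V')$ if and only if $\chi^{m+nu}\in R(V)$ for large $n$.
\end{proof}

One says that $X$ is of \emph{affine intersection} if its diagonal morphism is affine. In that case the intersection of two charts is a chart.

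\begin{theorem}[A'Campo-Neuen, Hausen, Schr\"oer]\label{main}
Suppose the toric prevariety $X$ is of affine intersection. Then the sequence associated to a quotient presentation of $X$ is a triangle. This induces a bijection from isomorphism classes of quotient presentations to isomorphism classes of triangles.
\end{theorem}

\begin{proof}
Let $q\colon\hat X\to X$ be a quotient presentation. Since $q$ is dominant, $M\to\hat M$ is injective. By Lemma~\ref{primes}, the number $\phi_i(m)$ is the order of $\chi^m$ along $\hat D_i$. Property (a) holds because the pullback of a principal divisor is the divisor of the pulled back function, and $q^{-1}(X_1)$ meets every $\hat D_i$. For (b), let $U\subset X$ be a chart, and write $q^{-1}(U)=\hat X_{\chi^u}$ by Lemma~\ref{principal}. Then $\phi(u)$ is effective, and its support misses $U$ by Lemma~\ref{primes}. Every point outside $U$ is the image of a zero of $\chi^u$, so it lies in some $q(\hat D_i)\subset D_i$ with $\phi_i(u)>0$. Thus we have a triangle.

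Moreover, (T2) and Lemma~\ref{primes} give
\begin{equation}\label{sections}
\Gamma(q^{-1}(U),\shO_{\hat X})=R(U).
\end{equation}
Being affine, $q$ is therefore glued from the maps $\Spec R(U)\to U$ along the open subsets $\Spec R(U\cap V)$, where $U$ and $V$ run through the charts. All these maps come from inclusions of graded subrings of $k[\hat M]$. So the triangle determines $q$ up to isomorphism.

It remains to realize a given triangle. We do this in three steps.

\smallskip
\emph{Step 1: The variety.}
By (T3), the scheme $\bar X=\Spec R(X)$ is a normal affine variety, and the grading gives an action of $\hat T=\Spec k[\hat M]$. For a chart $U\subset X$, set $\hat U=\Spec R(U)$. With $u$ as in (b), Lemma~\ref{localization} identifies $\hat U$ with the open subset $\bar X_{\chi^u}$. For $U=T$ this is the torus $\hat T$. Hence the union $\hat X\subset\bar X$ of all the $\hat U$ is a quasiaffine toric variety.

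\smallskip
\emph{Step 2: The morphism.}
The inclusion $\Gamma(U,\shO_X)\subset R(U)$ defines a toric morphism $q_U\colon\hat U\to U$. This inclusion splits as a map of $\Gamma(U,\shO_X)$-modules, a complement being spanned by the $\chi^m\in R(U)$ with $m\notin M$. So $R(U)\otimes\kappa(x)\neq0$ for all $x\in U$, and $q_U$ is surjective.

Let $V$ be a second chart. Then $U\cap V$ is a chart of $V$, and Lemma~\ref{principal} gives $U\cap V=V_{\chi^m}$ for some $m\in M$. Both $\phi(u)|_V$ and $\phi(m)|_V$ are effective with support $V\setminus U$. Applying Lemma~\ref{localization} to each of them, we obtain
\begin{equation}\label{gluing}
\hat U\cap\hat V=\hat V_{\chi^u}=\Spec R(U\cap V)=\hat V_{\chi^m}=q_V^{-1}(U\cap V).
\end{equation}
On this set, $q_U$ and $q_V$ both restrict to $q_{U\cap V}$. So the $q_U$ glue to a surjective toric morphism $q\colon\hat X\to X$. Letting $V$ vary in \eqref{gluing}, we find $q^{-1}(U)=\hat U$. Thus $q$ is affine.

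\smallskip
\emph{Step 3: The divisors.}
Choose $t_i\in M$ such that $D_i=\divis\chi^{t_i}$ on $U_i$. Then $\phi_i(t_i)=1$, so $\hat M=\ZZ t_i\oplus\ker\phi_i$ and
$$
q^{-1}(U_i)=\Spec R(U_i)=\AA^1\times\Spec k[\ker\phi_i],
$$
with coordinate $\chi^{t_i}$ on $\AA^1$. Here $D_i$ pulls back to the prime divisor $0\times\Spec k[\ker\phi_i]$, along which $\chi^m$ has order $\phi_i(m)$. Hence the $q^\sharp(D_i)$ are prime divisors. They are distinct, because their generic points lie over distinct orbits.

Let $Z$ be the closure of their union in $\bar X$. If a character $\chi^m\in R(X)$ vanishes on $Z$, then $\phi_i(m)>0$ for all $i$, and Lemma~\ref{localization} gives $\bar X_{\chi^m}=\Spec R(T)=\hat T$. Since $\bar X$ is affine, such characters cut out $Z$ by (T2). Therefore $Z=\bar X\setminus\hat T$, and $\hat X$ has no further invariant prime divisors.

Consequently $q^\sharp$ is bijective, and $\divis\chi^m=q^\sharp(\phi(m))$ for all $m\in\hat M$. So $q$ is a quotient presentation with the given triangle.
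\end{proof}

\begin{example}
Suppose $\phi$ is bijective. Then $R(X)=k[x_1,\ldots,x_r]$, and $R(U)$ arises by inverting those $x_i$ for which $D_i$ misses $U$. This is the construction of Cox. For $X=\Spec k[x^2,xy,y^2]$ it gives the map $\AA^2\to X$ of degree two. In characteristic two this map is purely inseparable, which makes no difference to the proof.
\end{example}

%===========================================================
\section{Good quotients and fans}

We close by reading off two further results of \cite{AHS} from the algebras $R(U)$.

\begin{corollary}
Let $q\colon\hat X\to X$ be a quotient presentation, with $X$ of affine intersection, and set $G=\Spec k[\hat M/M]$. Then $(q_*\shO_{\hat X})^G=\shO_X$, so $q$ is a good quotient for the action of $G$.
\end{corollary}

\begin{proof}
By \eqref{sections}, the invariants over a chart $U$ are $R(U)\cap k[M]=\Gamma(U,\shO_X)$.
\end{proof}

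For the fan criterion we use the usual dictionary between toric varieties and fans. Let $N$ and $\hat N$ be the duals of $M$ and $\hat M$.

\begin{corollary}
Let $q\colon\hat X\to X$ be the morphism of toric varieties defined by a map of fans $Q\colon(\hat N,\hat\Delta)\to(N,\Delta)$. It is a quotient presentation precisely when:
\begin{enumerate}
\item[(i)] the cokernel of $Q$ is finite;
\item[(ii)] all cones of $\hat\Delta$ are faces of one strongly convex rational polyhedral cone;
\item[(iii)] taking images under $Q$ matches the maximal cones of $\hat\Delta$ bijectively with those of $\Delta$, and likewise the rays;
\item[(iv)] $Q$ takes the primitive generators of the rays of $\hat\Delta$ to primitive vectors.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $v_i\in N$ be the primitive generator of the ray of $D_i$. Suppose first that $q$ comes from a triangle. Then (i) holds since $M\subset\hat M$, and (ii) holds since $\hat X$ is open in $\bar X$. By Step~3, the $\phi_i\in\hat N$ are the primitive generators of the rays of $\hat\Delta$, and $Q(\phi_i)=v_i$ by (a). If $U$ is the chart of $\sigma\in\Delta$, the cone $\hat\sigma$ of $\hat U$ is generated by the $\phi_i$ with $v_i\in\sigma$, so its image is $\sigma$. As the $\hat U$ cover $\hat X$, the maximal cones of $\hat\Delta$ are the $\hat\sigma$ with $\sigma$ maximal. This proves (iii) and (iv).

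Now assume (i)--(iv), and let $\phi_i$ be the primitive ray generator over $v_i$. Then $M\to\hat M$ is injective, and $\phi=\sum\phi_iD_i$ satisfies (a). The maximal cone of $\hat\Delta$ with image $\sigma$ contains exactly the $\phi_i$ with $v_i\in\sigma$, because these $v_i$ are extremal in $\sigma$. So (ii) yields a $u\in\hat M$ with $\phi_i(u)\geq0$ for all $i$, and with equality exactly for $v_i\in\sigma$. For a face $\tau=\sigma\cap m^\perp$, where $m\in\sigma^\vee\cap M$, the element $m+nu$ with $n$ large does the same for $\tau$. The complement of the chart of $\tau$ is the union of the $D_i$ with $v_i\notin\tau$, so (b) holds. By the first part, the quotient presentation of this triangle has the same maximal cones and the same lattice map as $q$. Hence it equals $q$.
\end{proof}

%===========================================================
\begin{thebibliography}{10}

\bibitem{AH}
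{\sc A.~A'Campo-Neuen} and {\sc J.~Hausen}:
Toric prevarieties and subtorus actions.
Geom.\ Dedicata 87, 35--64 (2001). arXiv:math/9912229.

\bibitem{AHS}
{\sc A.~A'Campo-Neuen}, {\sc J.~Hausen} and {\sc S.~Schr\"oer}:
Homogeneous coordinates and quotient presentations for toric varieties.
Math.\ Nachr.\ 246--247, 5--19 (2002). arXiv:math/0005083.

\bibitem{ADHL}
{\sc I.~Arzhantsev}, {\sc U.~Derenthal}, {\sc J.~Hausen} and {\sc A.~Laface}:
Cox rings.
Cambridge Stud.\ Adv.\ Math.\ 144. Cambridge Univ.\ Press, Cambridge, 2015.

\bibitem{Ber}
{\sc F.~Berchtold}:
Lifting of morphisms to quotient presentations.
Manuscripta Math.\ 110, 33--44 (2003). arXiv:math/0209406.

\bibitem{Boe}
{\sc J.~B\"ohm}:
Mirror symmetry and tropical geometry.
arXiv:0708.4402.

\bibitem{Cox}
{\sc D.~Cox}:
The homogeneous coordinate ring of a toric variety.
J.\ Algebraic Geom.\ 4, 17--50 (1995). With erratum: arXiv:alg-geom/9210008.

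\bibitem{CLS}
{\sc D.~Cox}, {\sc J.~Little} and {\sc H.~Schenck}:
Toric varieties.
Grad.\ Stud.\ Math.\ 124. Amer.\ Math.\ Soc., Providence, 2011.

\bibitem{Kaj}
{\sc T.~Kajiwara}:
The functor of a toric variety with enough invariant effective Cartier divisors.
Tohoku Math.\ J.\ 50, 139--157 (1998).

\bibitem{KKMS}
{\sc G.~Kempf}, {\sc F.~Knudsen}, {\sc D.~Mumford} and {\sc B.~Saint-Donat}:
Toroidal embeddings I.
Lect.\ Notes Math.\ 339. Springer, Berlin, 1973.

\bibitem{Sum}
{\sc H.~Sumihiro}:
Equivariant completion I, II.
J.\ Math.\ Kyoto Univ.\ 14, 1--28 (1974) and 15, 573--605 (1975).

\end{thebibliography}

\end{document}
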